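\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{numbered}[subsection]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Fa\`a di Bruno by labelled counting]
{Fa\`a di Bruno for operads by labelled counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

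\begin{abstract}
We give an elementary proof of the Fa\`a di Bruno formula of Kock and Weber
for the connected Green function in the incidence bialgebra of a coloured
operad. Once the inputs of the operations are numbered, the symmetry factors
become factorials, and the formula comes down to a multinomial coefficient.
The argument allows any set of colours, nullary operations and non-free
actions of the symmetric groups, and it does not need local finiteness. We
also give short direct proofs of the corresponding equivalence of groupoids,
for operads and for algebras of one polynomial monad over another.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Background}

Regard the coefficient of $z^k/k!$ in a power series without constant term as
a function $A_k$ of the series. Substitution of series makes
$\Q[A_1,A_2,\ldots]$ a bialgebra. Brouder, Frabetti and
Krattenthaler~\cite{BFK} saw that the coproducts of all the generators fit
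into one identity:
\begin{equation}\label{eq:classical}
\Delta(A)=\sum_{k\ge1}A^k\otimes A_k/k!\,,
\qquad\text{where } A=\sum_{k\ge1}A_k/k!\,.
\end{equation}

Similar identities hold when $A$ is replaced by a sum of combinatorial
objects, each divided by the order of its automorphism group. For Feynman
graphs, van Suijlekom~\cite{vS1,vS2} proved them by analysing the orbits and
stabilisers of graph insertions, and Borinsky~\cite[\S5.3]{Bor} gave another
counting proof. For trees, G\'alvez, Kock and Tonks~\cite{GKT} deduced the
identity from an equivalence of groupoids.

Kock and Weber~\cite{KW} then proved it for every locally finite coloured
operad. They present the operad as a polynomial $2$-monad, form its two-sided
bar construction, and use the theory of familial $2$-functors to show that
this is a Segal groupoid. Decomposition spaces and homotopy linear algebra
then lead to the numerical formula. We know of no other proof in this
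generality. They expected a direct computation to be possible, and named the
symmetry factors as the obstacle \cite[1.2]{KW}.

The point of this note is that, with labelled inputs, the direct computation
takes a few lines. Its ingredients are old. The counting step is the one
behind Joyal's theorem~\cite{Joyal} that substitution of species gives
substitution of generating series. Coproducts that sum over labelled
factorisations appear in the natural Hopf algebra of a set operad of M\'endez
and Liendo~\cite{ML}; see also van der Laan~\cite{vdL}. The closest earlier
calculation is due to Chapoton and Livernet~\cite[\S5]{CL}. They consider
one-coloured operads with no nullary operations, no unary operations besides
the identity, and a cancellation property. By comparing automorphism groups,
they relate the incidence coproduct to the composition of operad-indexed
series. None of these restrictions is needed below.

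\section{Outline of the result and of its proof}

\begin{para}{The statement.}
The incidence bialgebra of an operad $\R$ has a variable $[r]$ for each
isomorphism class of operations, and $\Delta[r]$ records the ways of
obtaining $r$ by substitution. The connected Green function is
$G=\sum_{[r]}[r]/|\Aut r|$. For a finite family $w$ of colours, $G^w$ is the
product, over the members of $w$, of the parts of $G$ with that output
colour, and $G_w$ is the sum of the operations with inputs $w$.

\medskip
\noindent\textbf{Main Theorem.} (Cf.~\ref{thm:main}.)
\emph{For every coloured symmetric operad in sets,}
\[
\Delta(G)=\sum_w G^w\otimes G_w/|\Aut w|\,,
\]
\emph{where $w$ runs over the isomorphism classes of finite families of
colours.}

\medskip
For locally finite operads this is \cite[Theorem 5.6]{KW}. (We follow the
numbering of the September 2016 preprint.)
\end{para}

\begin{para}{The idea.}
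A sum over isomorphism classes of $n$-ary operations with weights
$1/|\Aut r|$ is a sum over operations with numbered inputs with the constant
weight $1/n!$. Likewise $\Delta[r]$ is a sum, with weight $1/k!$, over the
solutions of $b\circ(a_1,\ldots,a_k)=r$. Summing over $r$ removes this
equation, so that the $a_j$ can be chosen independently. It remains to
distribute $n$ labels among them, and the multinomial coefficient turns $1/n!$
into the product of the weights of the $a_j$. No individual automorphism group
is ever examined.
\end{para}

\begin{para}{Groupoids and generalisations.}
The Main Theorem is proved in full in Sections~\ref{sec:operads}
and~\ref{sec:sum}, without quoting any other result. Kock and Weber also state
the formula as an equivalence of groupoids, and extend it to polynomial monads
and their algebras. Sections~\ref{sec:groupoids} and~\ref{sec:general} give
direct proofs of these two versions. The homotopy-coherent bialgebra
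structures of \cite{KW} are neither used nor reproved here.
\end{para}

\section{Operads and labelled factorisations}\label{sec:operads}

We write $\ul n=\{1,\ldots,n\}$ for $n\ge0$.

\begin{para}{Operads.}
Let $\R$ be a symmetric operad in sets, with set of colours $I$. As is usual
for species, we let inputs be indexed by any finite set. Thus for each finite
set $U$ there is a set $\R[U]$ of operations, which can be relabelled along
bijections. An operation $r\in\R[U]$ has input colours $\inp(r):U\to I$ and an
output colour $\out(r)\in I$. An isomorphism of operations is a bijection that
relabels one as the other.

A \emph{two-level tree} on a pair $(U,K)$ of finite sets is a triple
$(f,b,a)$. Here $f:U\to K$ is any map, $b\in\R[K]$, and $a=(a_j)_{j\in K}$ is
a family with
\[
a_j\in\R[f^{-1}j],\qquad \out(a_j)=\inp(b)_j\,.
\]
Substitution gives a composite $b\circ a\in\R[U]$, naturally in bijections of
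$U$ and of $K$. An isomorphism of two-level trees is a pair of bijections
$U\to U'$, $K\to K'$ that relabels one triple as the other.
\end{para}

\begin{para}{Counting orbits.}
Let a finite group $\Gamma$ act on a set $X$, and let $h$ be an invariant
function on $X$. The orbit of $x$ has $|\Gamma|/|\Gamma_x|$ elements, where
$\Gamma_x$ is the stabiliser. Hence
\begin{equation}\label{eq:orbit}
\sum_{x\in X/\Gamma}\frac{h(x)}{|\Gamma_x|}
=\frac1{|\Gamma|}\sum_{x\in X}h(x)\,.
\end{equation}
\end{para}

\begin{para}{The comultiplication.}\label{def:Delta}
Let $H$ be the polynomial ring over $\Q$ on the isomorphism classes $[r]$ of
operations. A \emph{factorisation} of $r$ is a two-level tree together with an
isomorphism from its composite to $r$. The factorisations form a groupoid
$\Fac(r)$, whose arrows are the isomorphisms of two-level trees that commute
with the given isomorphisms to $r$. Put
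\[
\Delta[r]=\sum_{t\in\pi_0\Fac(r)}\frac1{|\Aut t|}\,
\Bigl(\prod_j[a_j]\Bigr)\otimes[b]\,,
\]
where $(f,b,a)$ is the tree underlying $t$, and extend $\Delta$
multiplicatively. This is the comultiplication of \cite{KW}: the groupoid
$\Fac(r)$ is the homotopy fibre of substitution over $r$, and the sum is its
homotopy cardinality (see~\ref{dictionary} for their notation). The operad is
\emph{locally finite} when each of these sums is finite.
\end{para}

\begin{lemma}\label{lem:labelled}
For $r\in\R[U]$, let $X_k(r)$ be the set of two-level trees on $(U,\ul k)$
whose composite equals $r$. Then
\[
\Delta[r]=\sum_{k\ge0}\frac1{k!}\sum_{(f,b,a)\in X_k(r)}
[a_1]\cdots[a_k]\otimes[b]\,.
\]
\end{lemma}

\begin{proof}
Given a factorisation, relabel the inputs of its composite along the
isomorphism to $r$, and number the inputs of $b$. The result is an isomorphic
factorisation that lies in some $X_k(r)$, with the identity as its isomorphism
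to $r$. An arrow between two such factorisations is the identity on $U$, so it
is just a permutation of $\ul k$. The isomorphism classes in $\Fac(r)$ are
therefore the $\Sym_k$-orbits of the sets $X_k(r)$, and the automorphism groups
are the stabilisers. Apply \eqref{eq:orbit}.
\end{proof}

\begin{para}{Infinite sums.}\label{convergence}
We complete $H$ and $H\otimes H$ by allowing arbitrary linear combinations of
monomials. An infinite sum makes sense if each monomial occurs in only
finitely many of its terms.

A monomial $[a_1]\cdots[a_k]\otimes[b]$ determines $k$ and the total arity $n$
of the $a_j$. An isomorphism class of operations has only finitely many
members on a given set, so the monomial arises from only finitely many
two-level trees on $(\ul n,\ul k)$. Hence $\Delta[r]$ makes sense for every
operad, and the sums below may be rearranged freely.

Moreover, a monomial $m\otimes m'$ can occur in $\Delta([r_1]\cdots[r_p])$
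only if $m'$ has degree $p$ and each $r_i$ is the composite of a two-level
tree built from variables in $m$ and $m'$. This leaves finitely many
possibilities, so $\Delta$ extends term by term to the completion.
\end{para}

\section{Summing over all operations}\label{sec:sum}

\begin{para}{The connected Green function.}
Let $G^{(i)}$ be the part of $G=\sum_{[r]}[r]/|\Aut r|$ with output colour
$i$. By \eqref{eq:orbit},
\begin{equation}\label{eq:G}
G=\sum_{n\ge0}\frac1{n!}\sum_{r\in\R[\ul n]}[r]\,,\qquad
G^{(i)}=\sum_{n\ge0}\frac{R^{(i)}_n}{n!}\,,\quad\text{where }
R^{(i)}_n=\sum_{\substack{r\in\R[\ul n]\\ \out(r)=i}}[r]\,.
\end{equation}
For a finite family of colours $w:K\to I$, put
\[
G^w=\prod_{j\in K}G^{(w_j)},\qquad
G_w=\sum_{\substack{b\in\R[K]\\ \inp(b)=w}}[b]\,,
\]
and let $\Aut w$ be the group of colour-preserving permutations of $K$.
\end{para}

\begin{theorem}\label{thm:main}
For every operad $\R$,
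\[
\Delta(G)=\sum_w G^w\otimes G_w/|\Aut w|\,.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:labelled} to each term of $G$ in \eqref{eq:G}. As $r$
runs through $\R[\ul n]$, the sets $X_k(r)$ partition the set of all two-level
trees on $(\ul n,\ul k)$. To give such a tree is to choose $w\in I^k$, an
operation $b$ with inputs $w$, a map $f:\ul n\to\ul k$, and, independently for
each $j$, an operation $a_j\in\R[f^{-1}j]$ with output $w_j$. Therefore
\[
\Delta(G)=\sum_{k\ge0}\frac1{k!}\sum_{w\in I^k}
\Biggl(\,\sum_{n\ge0}\frac1{n!}\sum_{f:\ul n\to\ul k}\
\prod_{j=1}^k R^{(w_j)}_{|f^{-1}j|}\Biggr)\otimes G_w\,.
\]
There are $n!/(n_1!\cdots n_k!)$ maps $f$ with fibres of sizes
$n_1,\ldots,n_k$. So the expression in brackets equals
\[
\sum_{n_1,\ldots,n_k\ge0}\ \prod_{j=1}^k\frac{R^{(w_j)}_{n_j}}{n_j!}=G^w .
\]
Finally, apply \eqref{eq:orbit} to the action of $\Sym_k$ on $I^k$.
\end{proof}

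\begin{para}{Remark on the bialgebra axioms.}
The proof did not use the associativity or the units of $\R$. They serve to
make $\Delta$ coassociative and counital, which can be checked in the same way.

By Lemma~\ref{lem:labelled}, $(1\otimes\Delta)\Delta[r]$ is a sum over the
three-level trees on $U\to\ul k\to\ul l$ with composite $r$, with weight
$1/(k!\,l!)$. In $(\Delta\otimes1)\Delta[r]$ the middle level is labelled
instead by $l$ separate sets $\ul{k}_1,\ldots,\ul{k}_l$, and the weight is
$1/(k_1!\cdots k_l!\,l!)$. There are $k!/(k_1!\cdots k_l!)$ maps
$\ul k\to\ul l$ with these fibre sizes, and the two ways of composing a
three-level tree agree, so the sums are equal.

The counit $\varepsilon$ is $1$ on identity operations and $0$ on all other
operations. In the sum of Lemma~\ref{lem:labelled}, one term survives
$1\otimes\varepsilon$, and it has $k=1$. Exactly $k!$ terms survive
$\varepsilon\otimes1$, all with $k=|U|$. Both give $[r]$.
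\end{para}

\section{The formula at the level of groupoids}\label{sec:groupoids}

\begin{para}{Set-up.}\label{dictionary}
Let $C_0=I$, let $C_1$ be the groupoid of operations, and let $C_2$ be the
groupoid of two-level trees. Let $D_n$ be the groupoid of finite families of
objects of $C_n$; an arrow is a bijection of index sets with an isomorphism
for each member. Up to equivalence, these are the first three groupoids of the
bar construction of \cite[\S3]{KW}. The face map $d_1:D_2\to D_1$ composes
each tree in a family, $d_2$ collects all the operations $a_j$, and $d_0$
collects the operations $b$.

For a groupoid $X$ over $D_1$, one defines $\Delta(X)$ as the homotopy
pullback $X\times_{D_1}D_2$ along $d_1$, mapped to $D_1\times D_1$ by
$(d_2,d_0)$. Since $d_1$ preserves index sets, its homotopy fibre over a
one-member family $(r)$ is $\Fac(r)$, in agreement with~\ref{def:Delta}.

In this section $G:C_1\to D_1$ is the inclusion of one-member families. For
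$w\in D_0$, the groupoids $G^w$ and $G_w$ are the homotopy fibres over $w$ of
$\out:D_1\to D_0$ and $\inp:C_1\to D_0$. The homotopy sum $\int^w$ is the
Grothendieck construction over $D_0$. The following is
\cite[Theorem 4.5]{KW}.
\end{para}

\begin{prop}\label{prop:groupoid}
For every operad there is an equivalence
$\Delta(G)\simeq\int^w G^w\times G_w$ over $D_1\times D_1$.
\end{prop}

\begin{proof}
The one-member families form a union of components of $D_1$, and $d_1$
preserves the number of members. So $\Delta(G)$ is $C_2$, mapped to
$D_1\times D_1$ by $(f,b,a)\mapsto(a,b)$.

Families and operations can be relabelled along bijections, so $\out$ and
$\inp$ are split fibrations and we may use their strict fibres. An object of
$\int^wG^w\times G_w$ is then a family of colours $w:K\to I$, operations
$(a_j)_{j\in K}$ with outputs $w$, and an operation $b\in\R[K]$ with inputs
$w$. An arrow is a bijection $\sigma:K\to K'$ relabelling $b$ as $b'$, with
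isomorphisms $a_j\to a'_{\sigma j}$. Since $b$ determines $w$, these are the
two-level trees and their isomorphisms, with $U$ the disjoint union of the
input sets of the $a_j$.
\end{proof}

The strict fibres in this proof are a product of groupoids of operations and
the set $\{b\in\R[K]:\inp(b)=w\}$. Their homotopy cardinalities are the series
$G^w$ and $G_w$ of Section~\ref{sec:sum}, so our notation agrees with that of
\cite{KW}.

\section{Generalisations}\label{sec:general}

We turn to the relative setting of \cite[\S6]{KW}, which includes operads in
groupoids, nonsymmetric operads and algebras. The two squares in the proof of
Theorem~\ref{thm:general} are taken from \cite{KW}. We show that they are
homotopy pullbacks by computing their fibres, which makes the Segal condition
and familial functors unnecessary.

\begin{para}{Polynomial functors.}
Consider a diagram of groupoids
$I\xleftarrow{s}E\xrightarrow{p}B\xrightarrow{t}I$ that is finitary, in the
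sense that $p$ is a discrete fibration with finite fibres $E_b$. An arrow
$\beta:b\to b'$ lifts at each $e\in E_b$ to a unique arrow
$\beta_e:e\to\beta e$. The polynomial endofunctor $\Pm$ of the strict slice
$\Grpd/I$ is given as follows. An object of $\Pm X$ is a pair $(b,x)$, where
$b\in B$ and $x=(x_e)_{e\in E_b}$ with $x_e\in X$ over $s(e)$. An arrow
$(b,x)\to(b',x')$ is a pair $(\beta,\xi)$, where $\beta:b\to b'$ and
$\xi_e:x_e\to x'_{\beta e}$ lies over $s(\beta_e)$. The map to $I$ is given by
$t$.

We say that a map $u:X\to Y$ over $I$ \emph{admits transport} if, for every
arrow $\xi:y\to u(x)$, some arrow of $X$ ending at $x$ has the same image in
$I$ as $\xi$. This holds if $I$ is discrete or if $u$ is a fibration. We write
$X_y$ for the homotopy fibre of $u$, whose objects are the pairs
$(x,\xi:y\to ux)$.
\end{para}

\begin{lemma}\label{lem:fibre}
If $u$ admits transport, then for each $(b,y)\in\Pm Y$ the functor
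\[
(\Pm X)_{(b,y)}\longrightarrow\prod_{e\in E_b}X_{y_e}\,,\qquad
\bigl((b',x),(\beta,\xi)\bigr)\longmapsto(x_{\beta e},\xi_e)_{e\in E_b}
\]
is an equivalence.
\end{lemma}

\begin{proof}
An arrow from $\bigl((b',x),(\beta,\xi)\bigr)$ to
$\bigl((b'',x'),(\beta',\xi')\bigr)$ is an arrow $(\gamma,\zeta)$ of $\Pm X$
with $\gamma\beta=\beta'$ and $u(\zeta_{\beta e})\,\xi_e=\xi'_e$ for all $e$.
The first equation determines $\gamma$. The others say that $\zeta$ is an
arrow of the product, and they already force $\zeta_{\beta e}$ to lie over
$s(\gamma_{\beta e})$. So the functor is fully faithful.

Given $(x_e,\xi_e)\in X_{y_e}$, choose $\zeta_e:x'_e\to x_e$ with the same
image in $I$ as $\xi_e$. Then $(x_e,\xi_e)$ is isomorphic to
$(x'_e,u(\zeta_e)^{-1}\xi_e)$, whose arrow lies over the identity of $s(e)$.
A family of such objects is the image of an object with $\beta=\mathrm{id}_b$.
So the functor is essentially surjective.
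\end{proof}

\begin{para}{The relative setting.}
Let $\R$ and $\Sm$ be finitary polynomial monads on $\Grpd/I$ and $\Grpd/J$,
with a cartesian monad morphism from $\R$ to $\Sm$ over a functor $I\to J$.
This functor lets us regard groupoids over $I$ as groupoids over $J$, and a
map that admits transport over $I$ does so over $J$. The morphism sends each
operation $b$ of $\R$ to an operation $\Phi b$ of $\Sm$ with the same set of
inputs. It thus gives a natural map
\[
\phi:\R X\to\Sm X,\qquad (b,x)\mapsto(\Phi b,x)\,.
\]
Similarly, the unit $\eta:X\to\Sm X$ attaches a unary operation to each
object.

Let $\alpha:\R A\to A$ be a strict $\R$-algebra. As in \cite[6.2]{KW}, assume
that $I$ is discrete or that $\alpha$ is a fibration. Put $C_n=\R^nA$ and
$D_n=\Sm C_n$, and write $\mu:C_2\to C_1$ for the multiplication of $\R$. The
face maps $D_2\to D_1$ are
\[
d_0=\Sm\R\alpha,\qquad d_1=\Sm\mu,\qquad d_2=\mu^{\Sm}\circ\Sm\phi\,.
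\]
Define $\Delta$ as in~\ref{dictionary}, and let $G$ be $\eta:C_1\to D_1$. Let
$G^w$ and $G_w$ be the homotopy fibres over $w\in D_0$ of
$\Sm\alpha:D_1\to D_0$ and $\phi:C_1\to D_0$.
\end{para}

\begin{theorem}\label{thm:general}
In this setting there is an equivalence
$\Delta(G)\simeq\int^wG^w\times G_w$ over $D_1\times D_1$.
\end{theorem}

\begin{proof}
Both $\alpha$ and $\mu$ admit transport. This is clear if $I$ is discrete. If
$\alpha$ is a fibration, then so is $\R\alpha$, by lifting one input at a
time, and hence so is $\alpha\circ\mu=\alpha\circ\R\alpha$. Given
$\xi:y\to\mu(x)$, a lift of $\alpha(\xi)$ along $\alpha\circ\mu$ ending at $x$
has the same image in $I$ as $\xi$.

Now consider the naturality squares
\[
\xymatrix{
C_2\ar[r]^{\eta}\ar[d]_{\mu}&D_2\ar[d]^{\Sm\mu}&&
C_2\ar[r]^{\phi}\ar[d]_{\R\alpha}&D_1\ar[d]^{\Sm\alpha}\\
C_1\ar[r]_{\eta}&D_1&&
C_1\ar[r]_{\phi}&D_0\,.}
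\]
In the first, Lemma~\ref{lem:fibre} identifies the homotopy fibre over
$\eta(r)$ with $(C_2)_r$. In the second, it identifies the homotopy fibres
over $(b,x)$ and over $\phi(b,x)$ with the same product
$\prod_e(C_1)_{x_e}$. Under these identifications the horizontal maps induce
the identity on fibres, so both squares are homotopy pullbacks.

The first square gives $C_2\simeq\Delta(G)$. The second gives
$C_2\simeq\int^wG^w\times G_w$. Indeed, an object of the homotopy sum is a
pair $(a,c)\in D_1\times C_1$ with isomorphisms
$\Sm\alpha(a)\cong w\cong\phi(c)$, and composing the two isomorphisms is an
equivalence to the homotopy pullback. The maps to $D_1\times D_1$ agree,
because $d_2\circ\eta=\phi$ and $d_0\circ\eta=\eta\circ\R\alpha$.
\end{proof}

Lemma~\ref{lem:fibre} also exhibits $G^w$ as a product with one factor for
each input of $w$. Homotopy cardinality is invariant under equivalence,
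preserves finite products, and sends $\int^wX_w$ to
$\sum_w|X_w|/|\Aut w|$ \cite{HLA}. So the numerical formula follows in this
setting too, whenever the cardinalities exist.

\section{Examples}

\begin{para}{Power series.}
Let $\R$ have one colour and a single operation $A_n$ in each arity $n\ge1$.
Then $X_k(A_n)$ is the set of surjections $\ul n\to\ul k$, and
Theorem~\ref{thm:main} is \eqref{eq:classical}. If a nullary operation $A_0$
is added, then $\Delta(A_0)=\sum_{k\ge0}A_0^k\otimes A_k/k!$, so the operad is
no longer locally finite. The theorem still applies, and gives
\eqref{eq:classical} with both sums starting at $k=0$.
\end{para}

\begin{para}{A factorisation with symmetry.}
Let $\R$ be freely generated by a commutative binary operation $m$ and a
constant $e$. For the nullary operation $r=m(e,e)$, Lemma~\ref{lem:labelled}
gives
\[
\Delta[r]=1\otimes[r]+[r]\otimes[\mathrm{id}]+[e]\otimes[m(e,-)]
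+\tfrac12\,[e]^2\otimes[m]\,.
\]
The last factorisation has an automorphism of order two, although $r$ has no
nontrivial automorphisms. This is why the lemma uses maps to $\ul k$ with
weight $1/k!$, rather than partitions of the inputs. The coefficient
$\frac12$ is that of $[e]^2\otimes[m]$ in $G^2\otimes G_2/2!$, as the theorem
requires.
\end{para}

\end{document}
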